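# Every bend binds: attractive δ-shells for Dirac and Schrödinger operators in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirac operator with an attractive, non-confining Lorentz scalar δ-shell has eigenvalues in its spectral gap whenever the shell is not flat. This holds at every coupling strength, for every Lipschitz curve with straight ends in $\mathbb R^2$ and every smooth local deformation of a plane in $\mathbb R^3$. In particular, a broken line binds at every angle and for every self-adjoint realization, which answers a question of Frymark, Holzmann and Lotoreichik. The method also settles the corresponding open problem for Schrödinger operators in $\mathbb R^3$: an attractive δ-interaction of any strength on any non-flat, locally deformed plane has a bound state.

## 1. Introduction

### 1.1. Known results

Exner and Ichinose [EI] proved that $-\Delta-q\delta_\Gamma$ in $\mathbb R^2$ has a bound state for every $q>0$ if the curve $\Gamma$ is asymptotically straight but not straight. Two counterparts of this theorem have remained open.

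**Dirac operators.** Consider a Lorentz scalar shell of strength $\tau\in(-\infty,0)\setminus\{-2\}$ in the plane.

- Frymark, Holzmann and Lotoreichik [FHL] proved that a broken line binds if its opening angle is small enough, depending on $\tau$. They asked whether every angle binds.
- Behrndt, Exner, Holzmann and Tušek [BEHT] extended the small-angle result to smooth curves with straight ends. They also treated equal scalar and electrostatic couplings near the nonrelativistic limit. They note that these results "lack the universal character of their nonrelativistic counterparts".
- Holzmann, Lotoreichik and Vogel [HLV] recently proved binding for smooth local deformations of a broken line of any angle. They require that the curve bounds a convex domain and that $|\tau|$ is sufficiently small or sufficiently large.

**Schrödinger operators in $\mathbb R^3$.** A locally deformed plane is known to bind for strong coupling (Exner and Kondej [EK]), and for sufficiently small graph deformations (Exner, Kondej and Lotoreichik [EKL]). Whether it always binds is asked in [EKL], following [E, Problem 7.5]. The general result is still described as missing in [HLV].

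### 1.2. New results

Let $n\in\{2,3\}$. We call a closed connected set $\Gamma\subset\mathbb R^n$ *admissible* if the following hold.

- Its complement has two components $\Omega_\pm$.
- Locally, in suitable orthonormal coordinates, $\Gamma$ is a Lipschitz graph with $\Omega_+$ below it and $\Omega_-$ above it.
- Outside a ball, $\Gamma$ is a plane if $n=3$, and a pair of half-lines with different directions if $n=2$. Opposite directions are allowed.

Let $\nu$ be the outer unit normal of $\Omega_+$. We call $\Gamma$ *flat* if it is a line or a plane.

For $n=2$ let $d=2$ and let $\alpha_1,\alpha_2,\beta$ be the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. For $n=3$ let $d=4$ and let $\alpha_j,\beta$ be the standard Dirac matrices. Put $A_0=-i\alpha\cdot\nabla+m\beta$ with $m>0$.

We define $A=A_0+(\eta+\tau\beta)\delta_\Gamma$ in the manner of [AMV]. Consider those $u\in L^2(\mathbb R^n;\mathbb C^d)$ for which $A_0u=g+\varphi\delta_\Gamma$ as distributions, with $g\in L^2(\mathbb R^n)$ and $\varphi\in L^2(\Gamma)$. They have one-sided traces $u_\pm\in L^2(\Gamma)$; see Section 3. The domain of $A$ consists of those satisfying

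$$-i(\alpha\cdot\nu)(u_+-u_-)=\tfrac12(\eta+\tau\beta)(u_++u_-),\tag{1}$$

and $Au=g$. The domain contains all functions in $H^1(\Omega_+)\oplus H^1(\Omega_-)$ that satisfy (1). Thus $A$ extends the symmetric operator $S_\tau$ of [FHL], and for smooth curves it is the self-adjoint operator of [BEHT, HLV].

We assume

$$\tau<-|\eta|,\qquad \tau^2-\eta^2\ne4.\tag{2}$$

Let $I$ be the open interval with endpoints

$$\lambda_1=m\,\frac{4-(\tau+\eta)^2}{4+(\tau+\eta)^2},\qquad \lambda_2=-m\,\frac{4-(\tau-\eta)^2}{4+(\tau-\eta)^2}.$$

This is the gap in the essential spectrum found in [FHL, BEHT]. It closes in the excluded confining case $\tau^2-\eta^2=4$.

**Theorem 1.** *Assume (2) and let $\Gamma$ be admissible. If $n=3$, assume also that $\Gamma$ is $C^\infty$ or is the graph of a compactly supported Lipschitz function. Then $A$ is self-adjoint and its spectrum in $I$ is discrete. If $\Gamma$ is flat, this spectrum is empty. If $\Gamma$ is not flat, $A$ has at least two eigenvalues in $I$, counted with multiplicity.*

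**Corollary 2.** *Let $\Gamma$ be a broken line of any opening angle in $(0,\pi)$, and let $\tau\in(-\infty,0)\setminus\{-2\}$. Then every self-adjoint extension of the operator $S_\tau$ of [FHL] has non-empty discrete spectrum.*

**Theorem 3.** *Let $\Gamma\subset\mathbb R^3$ be admissible and not flat, and let $q>0$. The operator $-\Delta-q\delta_\Gamma$, defined by the form $\|\nabla u\|^2-q\|u\|^2_{L^2(\Gamma)}$ on $H^1(\mathbb R^3)$, has a discrete eigenvalue below $-q^2/4$.*

We do not treat $|\eta|>|\tau|$, or shells that are only asymptotically flat.

### 1.3. Method

All three statements reduce to showing that an explicit boundary integral operator is not nonnegative (Section 3). A flux argument shows that a related first-order operator has a generalized zero mode for every admissible $\Gamma$ (Section 4). If there were no bound state, this zero mode would solve an overdetermined problem (Section 5). That problem forces $\Gamma$ to be flat (Sections 5 and 6). Spinors are essential even in the proof of the scalar Theorem 3.

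## 2. Layer potentials

Inner products are linear in the first entry. Put

$$\gamma_j=-i\beta\alpha_j,\qquad \mathcal D=\gamma\cdot\nabla,\qquad N=\gamma\cdot\nu .$$

The $\gamma_j$ are Hermitian, anticommute with $\beta$, and satisfy $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. Hence $\mathcal D^2=\Delta$, $N=N^*=N^{-1}$ and $A_0=\beta(\mathcal D+m)$.

Charge conjugation is $\mathcal C\zeta=\sigma_1\bar\zeta$ for $n=2$ and $\mathcal C\zeta=i\beta\alpha_2\bar\zeta$ for $n=3$. It is antiunitary, commutes with each $\gamma_j$, and anticommutes with $\beta$.

For $\kappa>0$ let $G>0$ be the decaying fundamental solution of $-\Delta+\kappa^2$. For $f\in\mathcal H:=L^2(\Gamma;\mathbb C^d)$ put $\mathcal Gf=G*(f\delta_\Gamma)$. The map $\mathcal G:\mathcal H\to H^1(\mathbb R^n)$ is bounded. Define

$$Sf=2\kappa\,\mathcal Gf|_\Gamma,\qquad Vf(x)=2\,\mathrm{p.v.}\!\int_\Gamma\gamma\cdot\nabla G(x-y)f(y)\,d\sigma(y),$$

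$$Z=S+V,\qquad T=Z-1,\qquad Uf=2(\kappa+\mathcal D)\mathcal Gf\in L^2(\mathbb R^n).$$

We use the standard theory of layer potentials on Lipschitz boundaries [CMM, V]. The operator $V$ is bounded on $\mathcal H$. The function $Uf$ has a square integrable nontangential maximal function, and its nontangential limits from $\Omega_\pm$ are $(Z\pm N)f$. These facts follow by localization from the case of the Laplacian, since $\nabla G$ decays exponentially and differs from its $\kappa=0$ counterpart by a locally bounded function. By the Schur test, $S$ and $V$ are norm continuous in $\kappa>0$.

The operator $S=S^*\geq0$ acts componentwise. The operator $V=-V^*$ anticommutes with $\beta$. Therefore

$$\beta Z\beta=Z^*,\qquad \mathcal CZ=Z\mathcal C,\qquad T+T^*=-2(1-S).\tag{3}$$

We have $(\kappa-\mathcal D)Uf=2f\delta_\Gamma$, and Green's formula gives
$$(\kappa-\mathcal D)(1_{\Omega_\pm}Uf)=\pm N(Z\pm N)f\,\delta_\Gamma.$$
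Since $\kappa-\mathcal D$ is injective on tempered distributions,

$$1_{\Omega_\pm}Uf=\pm\tfrac12UN(Z\pm N)f.\tag{4}$$

Take the upper sign and the trace from $\Omega_-$. This gives $(Z-N)N(Z+N)=0$, which is the Calderón identity (compare [AMV])

$$ZNZ=N.\tag{5}$$

On a hyperplane, $S$ and $T$ become Fourier multipliers $S_0$ and $T_0$. With $\omega=(\kappa^2+|k|^2)^{1/2}$, their symbols satisfy

$$S_0(k)=\frac\kappa\omega,\qquad T_0(k)=\frac{\kappa+i\gamma\cdot k}{\omega}-1,\qquad T_0(k)^*T_0(k)=2-\frac{2\kappa}\omega.\tag{6}$$

Let $\Gamma_0$ be the part of $\Gamma$ in a large closed ball. The rest consists of flat *ends* $\Gamma_i$, $i\ge1$: two if $n=2$ and one if $n=3$. Let $\Pi_i$ be the hyperplane containing $\Gamma_i$.

Let $\mathcal H_w$ be the weighted space with norm $\|f\|_w=\|\langle x\rangle^{-2}f\|_{L^2}$. Call an integral operator *localized* if its kernel is bounded by
$$C|x-y|^{3/2-n}e^{-\delta(|x|+|y|)}$$
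for some $\delta>0$. Such a kernel is weakly singular and exponentially decaying, so the operator is compact from $\mathcal H_w$ to $L^2$. To recognize localized operators, note that $|x-y|\ge\delta(|x|+|y|)-C$ if one of the points stays in a bounded set, or if the two lie on different ends.

**Lemma 4.** *(a) $S=S_\infty+K$ with $0\le S_\infty\le1$ and $K$ compact.*

*(b) Let $E=\frac{a+b}2+\frac{a-b}2\beta$, where $a,b>0$ and $(a-1)(b-1)>0$. Then $Z-E$ is Fredholm. It is invertible if $\Gamma$ is flat.*

*Proof.* (a) Take $S_\infty=\sum_{i\ge1}1_{\Gamma_i}S1_{\Gamma_i}$. It is a direct sum of compressions of $S_0$, and $S-S_\infty$ is localized.

(b) If $a,b>1$, then $E-S_\infty-V$ has strictly positive real part and is invertible. So $Z-E$ is Fredholm. If $a,b<1$, then (5) gives
$$Z-E=ZN\,(NE^{-1}N-Z)\,NE.$$
The matrix $NE^{-1}N$ has the same form as $E$, with entries $1/b,1/a>1$, so the first case applies. For flat $\Gamma$ we may take $S_\infty=S$ and $K=0$. ∎

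## 3. Reduction to a threshold statement

The following theorem is proved in Sections 4–6.

**Theorem 5.** *Let $\Gamma$ be admissible and not flat, and let $\kappa>0$.*

*(a) $\|S\|>1$.*

*(b) If $\Gamma$ is as in Theorem 1, then for every real $t\ne0$ the operator $T^*T+t(1-S)$ is not nonnegative.*

### Proof of Theorem 3

Let $\mathcal Ju=((-\Delta+\kappa^2)^{-1/2}u)|_\Gamma$. The form of $-\Delta-q\delta_\Gamma+\kappa^2$ is congruent to $1-q\mathcal J^*\mathcal J$, and $2\kappa\mathcal J\mathcal J^*$ is $S$ acting on scalar functions. This gives the Birman–Schwinger principle: the spectral subspace of $-\Delta-q\delta_\Gamma$ for $(-\infty,-\kappa^2)$ has the same dimension as that of the scalar operator $S$ for $(2\kappa/q,\infty)$.

For $\kappa>q/2$ this dimension is finite by Lemma 4(a). For $\kappa=q/2$ it is nonzero by Theorem 5(a). ∎

### Proof of Theorem 1

**Step 1: the boundary equation.** For $|\lambda|<m$ put $\kappa=\sqrt{m^2-\lambda^2}$ and $\Phi=(A_0+\lambda)\mathcal G$. Then $(A_0-\lambda)\Phi\varphi=\varphi\delta_\Gamma$. The map $\Phi:\mathcal H\to L^2(\mathbb R^n)$ is bounded and injective, and $\Phi^*g=((A_0-\lambda)^{-1}g)|_\Gamma$.

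The functions considered before (1) are exactly the sums $u=u_0+\Phi\varphi$ with $u_0\in H^1(\mathbb R^n)$ and $\varphi\in\mathcal H$. Their traces are the Sobolev trace of $u_0$ plus the nontangential limits of $\Phi\varphi$. By the jump relations, (1) reads

$$B\varphi=-u_0|_\Gamma,\qquad B=(\eta+\tau\beta)^{-1}+\frac{\lambda+m\beta}{2\kappa}S+\frac12\beta V=B^*.$$

For such $u$ we have $(A-\lambda)u=(A_0-\lambda)u_0$. Hence
$$\langle(A-\lambda)u,u\rangle=\langle(A_0-\lambda)u_0,u_0\rangle-\langle B\varphi,\varphi\rangle$$
is real, and the densely defined operator $A$ is symmetric. Also $\ker(A-\lambda)=\Phi\ker B$.

Put $\rho=\sqrt{(m+\lambda)/(m-\lambda)}$ and $L=\rho^{\beta/2}$. Then $L^2=(m+\lambda\beta)/\kappa$ and $LVL=V$. It follows that $2B=LH_\lambda L$, where

$$H_\lambda=\beta(Z-E),\qquad a=\frac{2}{|\tau+\eta|\,\rho},\qquad b=\frac{2\rho}{|\tau-\eta|},$$

and $E$ is as in Lemma 4. The product $ab=c^2$, where $c=2/\sqrt{\tau^2-\eta^2}\neq1$, does not depend on $\lambda$. The function $a$ decreases and equals $1$ at $\lambda_1$. The function $b$ increases and equals $1$ at $\lambda_2$. So $I=\{\lambda:(a-1)(b-1)>0\}$.

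For $\lambda\in I$, the operator $B$ is Fredholm by Lemma 4, and therefore

$$\operatorname{ran}(A-\lambda)=\{g:\Phi^*g\in\operatorname{ran}B\}=(\Phi\ker B)^\perp=\ker(A-\lambda)^\perp .$$

A symmetric operator with this property is self-adjoint. Moreover $A-\lambda$ is Fredholm, and $\dim\ker(A-\lambda)=\dim\ker H_\lambda$. Thus the spectrum in $I$ is discrete, and it is empty if $\Gamma$ is flat.

**Step 2: a factorization.** Let $E'$ be $E$ with $a$ and $b$ interchanged, and put
$$H'_\lambda=\beta(Z-E')=-\mathcal CH_\lambda\mathcal C^{-1}.$$
Using (3) and $VE=E'V$, we obtain

$$Q_\lambda:=H'_\lambda H_\lambda=(Z^*-E')(Z-E)=Z^*Z-(a+b)S+c^2 .\tag{7}$$

So $Q_\lambda$ is self-adjoint, and $e(\lambda)=\min\sigma(Q_\lambda)$ is continuous on $\bar I\subset(-m,m)$. If $e(\lambda)=0$ for some $\lambda\in I$, then $H_\lambda$ is not invertible, and $\lambda$ is an eigenvalue of $A$.

Now let $\Gamma$ be non-flat. At both endpoints of $I$ we have $\{a,b\}=\{1,c^2\}$, so
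$$Q_\lambda=T^*T+(c^2-1)(1-S).$$
By Theorem 5(b), $e(\lambda_1)<0$ and $e(\lambda_2)<0$.

**Step 3: two eigenvalues.** At $\lambda_0=-m\eta/\tau$ we have $a=b=c$. Hence $\lambda_0\in I$ and $Q_{\lambda_0}=H_{\lambda_0}^2$. If $H_{\lambda_0}$ is invertible, then $e(\lambda_0)>0$, and $e$ has a zero on each side of $\lambda_0$.

Otherwise $\lambda_0$ is an eigenvalue, and we show that its multiplicity is even. Keep $\kappa$ fixed and consider $\beta(Z-s)$, for $s\in[c,\infty)$ if $c>1$ and for $s\in(0,c]$ if $c<1$. These operators are self-adjoint and Fredholm, and they anticommute with $\mathcal C$. Their nonzero eigenvalues therefore occur in pairs of opposite sign, so the parity of the kernel dimension is constant in $s$. The kernel is trivial for large $s$, and by (5) also for small $s$. ∎

### Proof of Corollary 2

Here $\eta=0$ and $I=(-\varepsilon,\varepsilon)$ with $\varepsilon=|\lambda_1|$. The operator $S_\tau$ is closed with deficiency indices $(1,1)$, and the essential spectrum of each self-adjoint extension is $\mathbb R\setminus I$ [FL, FHL]. So $\operatorname{dom}S_\tau$ has codimension one in $\operatorname{dom}A$.

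The span of two independent eigenfunctions from Theorem 1 therefore contains a nonzero $u\in\operatorname{dom}S_\tau$. It satisfies $\|S_\tau u\|<\varepsilon\|u\|$. Hence every self-adjoint extension of $S_\tau$ has spectrum in $I$. ∎

## 4. A zero mode exists on every shell

From now on $\kappa>0$ is fixed. In this section $\Gamma$ is any admissible set.

**Proposition 6.** *After interchanging $\Omega_+$ and $\Omega_-$ if necessary, there are $f_j\in\mathcal H$ and $0\ne f\in\mathcal H_w$ such that*
$$Nf_j=f_j,\qquad \|Tf_j\|\to0,\qquad \|f_j-f\|_w\to0.$$

Interchanging the sides replaces $N$ by $-N$ and leaves $S,V,T$ unchanged.

For each end choose a smooth function $\chi_i$ on $\Gamma_i$ that vanishes near $\Gamma_0$ and equals $1$ outside a bounded set. Extend it by zero to $\Gamma$ and to $\Pi_i$. On $\Gamma$ put $\chi_0=1-\sum_{i\geq 1}\chi_i$.

**Lemma 7.** *If $f_j\in\mathcal H$, $\|Tf_j\|\to0$ and $f_j\rightharpoonup0$ in $\mathcal H_w$, then $\|f_j\|_w\to0$.*

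*Proof.* The commutators $[Z,\chi_i]$ are localized, so $\|T\chi_if_j\|\to0$ for all $i\ge0$. Since $V$ is skew-adjoint and $S\chi_0$ is localized,

$$\|\chi_0f_j\|\le\|(1-V)\chi_0f_j\|\le\|T\chi_0f_j\|+\|S\chi_0f_j\|\to0 .$$

For $i\ge1$, regard $g_j=\chi_if_j$ as a function on $\Pi_i$. On $\Gamma_i$ we have $T_0g_j=Tg_j$. On $\Pi_i\setminus\Gamma_i$, the function $T_0g_j$ is the image of $f_j$ under a localized operator. Hence $\|T_0g_j\|\to0$.

Split $g_j=g_j'+g_j''$ into the frequencies $|k|\le1$ and $|k|>1$. By (6), $\|\nabla g_j'\|+\|g_j''\|\to0$. All $g_j$ vanish on a fixed ball $\mathcal B\subset\Pi_i$, so $\|g_j'\|_{L^2(\mathcal B)}\to0$. In dimensions one and two, integration along rays gives
$$\|g\|_w\le C\big(\|\nabla g\|+\|g\|_{L^2(\mathcal B)}\big).$$
Applying this to $g'_j$ shows that $\|g_j\|_w\to0$. ∎

**Lemma 8.** *There is no constant $C$ such that $\|f\|_w\le C\|Tf\|$ for all $f\in\mathcal H$.*

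*Proof.* The operator $H=\beta T$ is bounded and self-adjoint. We construct an approximate solution of $Hg=0$ that carries a nonzero flux to infinity.

Let $\mathcal D_0$ be the tangential part of $\mathcal D$ on $\Pi_1$, with symbol $i\gamma\cdot k$. By (6),

$$T_0=M\mathcal D_0,\qquad M=\kappa^{-1}+\mathcal D_0R,\qquad R(k)=\frac{\kappa+i\gamma\cdot k}{\kappa\omega(\omega+\kappa)} .$$

The multipliers $M$ and $R$ are bounded and preserve the Schwartz class. The multiplier $\beta R$ is self-adjoint.

Place the origin in $\Pi_1\setminus\Gamma_1$ and let $\zeta$ be a unit spinor.

- If $n=2$, choose $\zeta$ with $(\alpha\cdot e)\zeta=\zeta$, where $e$ is the direction of $\Gamma_1$. Put $g=\chi_1\zeta$.
- If $n=3$, put $g=\chi_1\,(1+|x|^{-2}\alpha\cdot x)\,\zeta$.

The function $g$ is bounded and supported in $\Gamma_1$. We have $\beta\mathcal D_0=-i\alpha\cdot\nabla$ on $\Pi_1$, and $x/|x|^2$ is the gradient of a harmonic function on the punctured plane. So in both cases $F:=\mathcal D_0g\in C_c^\infty(\Pi_1)$. For large $r$, the divergence theorem gives

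$$\operatorname{Im}\langle\beta F,g\rangle=-\frac12\int_{\Pi_1\cap\{|x|=r\}}\Big\langle\frac{\alpha\cdot x}{r}g,g\Big\rangle=\begin{cases}-1/2,&n=2,\\-2\pi,&n=3.\end{cases}\tag{8}$$

Since $\dim\Pi_1\le2$, there are compactly supported Lipschitz functions $0\le\theta_l\le1$ with $\theta_l=1$ on $\{|x|\le l\}$ and $\|\nabla\theta_l\|_{L^2(\Pi_1)}\to0$. These are the usual linear or logarithmic cutoffs, and this is where $n\le3$ is essential. For large $l$,

$$T_0(\theta_lg)=M\big(F+(\gamma\cdot\nabla\theta_l)g\big)\longrightarrow MF\quad\text{in }L^2(\Pi_1).$$

On $\Gamma\setminus\Gamma_1$, the functions $T(\theta_lg)$ converge pointwise and have a common exponentially decaying bound. Hence $H(\theta_lg)\to\xi$ in $\mathcal H$, where $\langle x\rangle^2\xi\in\mathcal H$ and $\xi=\beta MF$ on $\Gamma_1$. Integration by parts gives
$$\langle\xi,g\rangle=\kappa^{-1}\langle\beta F,g\rangle+\langle\beta RF,F\rangle .$$
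The last term is real. So $\operatorname{Im}\langle\xi,g\rangle\ne0$ by (8).

Suppose now that the inequality holds. Then $H$ is injective. For real $\epsilon\ne0$ put $u_\epsilon=(H-i\epsilon)^{-1}\xi$. By the spectral theorem, $Hu_\epsilon\to\xi$ as $\epsilon\to0$. Apply the inequality to $u_\epsilon-\theta_lg$ and let $l\to\infty$. This gives
$$\|u_\epsilon-g\|_w\le C\|Hu_\epsilon-\xi\|\to0.$$
Therefore $\operatorname{Im}\langle\xi,u_\epsilon\rangle=-\epsilon\|u_\epsilon\|^2$ converges to $\operatorname{Im}\langle\xi,g\rangle$ as $\epsilon\to0$ from either side. The limit must be zero, a contradiction. ∎

*Proof of Proposition 6.* By Lemma 8 there are $f_j\in\mathcal H$ with $\|f_j\|_w=1$ and $\|Tf_j\|\to0$. Pass to a subsequence that converges weakly in $\mathcal H_w$. Lemma 7, applied to differences, shows that it is Cauchy in $\mathcal H_w$. Its limit $f$ is therefore nonzero.

By (5),
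$$TN=-ZNT.\tag{9}$$
So $\|T(1\pm N)f_j\|\to0$. For at least one sign, $(1\pm N)f\ne0$. Replace $f_j$ by $(1\pm N)f_j$ with that sign, and interchange the sides if the sign is negative. ∎

## 5. Consequences of the absence of bound states

**Lemma 9.** *Suppose $Q=T^*T+t(1-S)\ge0$ for some real $t\ne0$. Then all $\varphi\in\mathcal H$ with $N\varphi=\varphi$ satisfy*
$$\|(1-S)\varphi\|+\|T^*\varphi\|\le C\|T\varphi\|,\qquad |\langle(1-S)\varphi,\varphi\rangle|\le C\|T\varphi\|^2 .$$

*Proof.* By (9), $T\varphi=-ZNT\varphi$. Hence
$$\langle T\varphi,\varphi\rangle=-\langle NT\varphi,(T^*+1)\varphi\rangle=-\langle NT\varphi,T^*\varphi\rangle-\langle T\varphi,\varphi\rangle .$$
Taking real parts and using (3), we get

$$\langle(1-S)\varphi,\varphi\rangle=\tfrac12\operatorname{Re}\langle NT\varphi,T^*\varphi\rangle.\tag{10}$$

Put $X=\|(1-S)\varphi\|$ and $Y=\|T\varphi\|$. By (3), $\|T^*\varphi\|\le Y+2X$. So (10) gives $\langle Q\varphi,\varphi\rangle\le C(Y^2+XY)$.

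Since $Q\ge0$, we have $\|Q\varphi\|^2\le\|Q\|\langle Q\varphi,\varphi\rangle$. Also $|t|X\le\|Q\varphi\|+\|T\|Y$. Together these give $X^2\le C(Y^2+XY)$, so $X\le CY$. Both claims now follow from (3) and (10). ∎

**Proposition 10.** *Under the hypothesis of Lemma 9, the functions in Proposition 6 satisfy $\langle(1-S)f_j,f_j\rangle\to0$ and*
$$Nf=f=Sf.\tag{11}$$
*The function $v=2\kappa\mathcal Gf\in H^1_{\rm loc}(\mathbb R^n)$ has trace $f$ and solves*
$$\mathcal Dv=\mu v\ \text{ in }\mathbb R^n,\qquad\text{where }\mu=\pm\kappa\text{ on }\Omega_\pm.\tag{12}$$

*Proof.* The first claims follow from Lemma 9, because $S$ is bounded on $\mathcal H_w$.

The functions $v_j=2\kappa\mathcal Gf_j$ converge to $v$ in $H^1_{\rm loc}$. They satisfy $(\kappa+\mathcal D)v_j=\kappa Uf_j$ and $(\kappa-\mathcal D)v_j=\kappa\beta U\beta f_j$. By (3), (4) and $Nf_j=f_j$,

$$1_{\Omega_-}Uf_j=-\tfrac12UNTf_j,\qquad 1_{\Omega_+}U\beta f_j=\tfrac12UN\beta T^*f_j .$$

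Both tend to zero in $L^2(\mathbb R^n)$ by Lemma 9. This proves (12). ∎

*Proof of Theorem 5(a).* Suppose $S\le1$. Then Proposition 10 applies with $t=1$. Since $\langle S|f_j|,|f_j|\rangle\le\|f_j\|^2$,

$$2\kappa\iint_{\Gamma\times\Gamma}G(x-y)\Big(|f_j(x)||f_j(y)|-\operatorname{Re}\langle f_j(x),f_j(y)\rangle\Big)\le\langle(1-S)f_j,f_j\rangle\to0 .$$

The integrand is nonnegative, and a subsequence of $f_j$ converges to $f$ almost everywhere. By Fatou's lemma, $f=|f|\zeta$ for a constant unit spinor $\zeta$.

By (11), $|f|=S|f|>0$, and so $(\gamma\cdot\nu)\zeta=\zeta$ almost everywhere. Thus
$$|\nu(x)-\nu(y)|=|\gamma\cdot(\nu(x)-\nu(y))\zeta|=0$$
for almost all $x,y$. A connected Lipschitz hypersurface with constant normal is flat, a contradiction. ∎

## 6. Rigidity

By Proposition 10, the following statement proves Theorem 5(b).

**Proposition 11.** *Let $\Gamma$ be as in Theorem 1. If $0\ne f\in\mathcal H_w$ and $v=2\kappa\mathcal Gf$ satisfy (11) and (12), then $\Gamma$ is flat.*

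By elliptic regularity for (12), $v\in W^{1,p}_{\rm loc}(\mathbb R^n)$ for all $p<\infty$. In particular, $v$ is locally Hölder continuous. It is real analytic in $\Omega_\pm$.

The function $v$ vanishes on no open set. Otherwise it would vanish on all of $\Omega_+$ or all of $\Omega_-$. It would then solve (12) on $\mathbb R^n$ with constant $\mu$, so it would be analytic and hence zero.

We will use the current $J=(\langle\gamma_jv,v\rangle)_{j=1}^n$, which satisfies

$$\operatorname{div}J=2\mu|v|^2.\tag{13}$$

We will also use the classical Schauder property of the single layer potential [Mi]. Locally, if $\Gamma$ is $C^{k,1/2}$ and $f$ is $C^{k-1,1/2}$ with $k\ge1$, then $\mathcal Gf$ is $C^{k,1/2}$ up to $\Gamma$ from each side.

### Step 1: in dimension two, Γ is smooth

Let $n=2$, so that $(\gamma_1,\gamma_2,\beta)=(\sigma_2,-\sigma_1,\sigma_3)$. Replacing $f$ by $f+\mathcal Cf$ or $i(f-\mathcal Cf)$, we may assume $\mathcal Cv=v$. Then $\langle\beta v,v\rangle=0$ pointwise, and hence $|J|=|v|^2$. Moreover,
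$$\partial_1J_2-\partial_2J_1=-2\operatorname{Re}\langle\alpha\cdot\nabla v,v\rangle=-2\operatorname{Re}\langle i\mu\beta v,v\rangle=0 .$$
So $J=\nabla\psi$ for a real function $\psi\in W^{2,p}_{\rm loc}$. (A stream function of the Dirac current is also used to exclude zeros in [AQ].)

On $\Gamma$ we have $J\cdot\nu=|v|^2=|J|$, so $J=|v|^2\nu$. We may therefore normalize $\psi$ so that

$$\psi|_\Gamma=0,\qquad \Delta\psi=2\mu|\nabla\psi|.\tag{14}$$

*The sign of $\psi$.* Take disjoint thin sectors $\Sigma_i$ around the two ends, and let $\nu_i$ be the normal on $\Gamma_i$. The density $(1-\gamma\cdot\nu_i)f$ vanishes on $\Gamma_i$. Hence $(1-\gamma\cdot\nu_i)v=O(e^{-\delta|x|})$ in $\Sigma_i$, and there
$$\nu_i\cdot\nabla\psi=\langle(\gamma\cdot\nu_i)v,v\rangle\ge-Ce^{-\delta|x|}.$$
Outside the sectors, $v$ and $\nabla\psi$ decay exponentially.

Integrate from $\Gamma_i$ along normals inside the sectors, and along circular arcs outside them. This gives $\limsup(\pm\psi)\le0$ as $|x|\to\infty$ in $\Omega_\pm$. By (14), $\pm\psi$ is subharmonic in $\Omega_\pm$ and vanishes on $\Gamma$. It is not constant there. The maximum principle gives

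$$\psi<0\ \text{ in }\Omega_+,\qquad \psi>0\ \text{ in }\Omega_- .\tag{15}$$

*No zeros on $\Gamma$.* Let $z_0\in\Gamma\subset\mathbb C$. By (14), $|\partial_{\bar z}\partial_z\psi|\le C|\partial_z\psi|$. By the similarity principle [Ve], $\partial_z\psi$ is locally a holomorphic function times a continuous nonvanishing one. Hence, for some $k\ge1$ and $c_0\ne0$,
$$\psi(z)=\operatorname{Re}\big(c_0(z-z_0)^k\big)+o(|z-z_0|^k).$$

Near $z_0$, the curve $\Gamma$ is a graph with respect to an open set of vertical directions. Choose one that is parallel to none of the $k$ nodal lines of the leading term. On a vertical line missing $z_0$, the leading term changes sign $k$ times. By scaling, $\psi$ changes sign at least $k$ times on short vertical segments arbitrarily close to $z_0$. By (15) it changes sign at most once on such a segment. So $k=1$, and $J(z_0)\ne0$.

*Bootstrap.* Now $\nu=J/|J|$ is a smooth function of $f=v|_\Gamma$. So $\Gamma$ is $C^{1,1/2}$ and $f$ is $C^{0,1/2}$. Suppose $\Gamma$ is $C^{k,1/2}$ and $f$ is $C^{k-1,1/2}$. Then $f=Sf$ is $C^{k,1/2}$, hence so is $\nu$, and $\Gamma$ is $C^{k+1,1/2}$. By induction, $\Gamma$ is $C^\infty$.

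### Step 2: reflection in a flat piece

Let $n\in\{2,3\}$. Choose coordinates with $\Pi_1=\{x_n=0\}$ and $\nu=e_n$ on $\Gamma_1$, and write $\gamma_j$ for $\gamma\cdot e_j$ in these coordinates. Let $\Gamma_\flat$ be the set of points near which $\Gamma$ coincides with $\Pi_1$ and $\nu=e_n$. It is non-empty and open in $\Gamma$.

Put $x^*=(x',-x_n)$ and $\tilde v(x)=\gamma_nv(x^*)$. Then
$$\mathcal D\tilde v(x)=-\mu(x^*)\tilde v(x),\qquad \tilde v=v\ \text{ on }\Gamma_\flat .$$
Near a point of $\Gamma_\flat$, the function $w=1_{\{x_n<0\}}(v-\tilde v)$ therefore solves $\mathcal Dw=\kappa w$. It is analytic and vanishes for $x_n>0$, so it vanishes near that point.

Consider a cylinder $\mathcal B'\times(-\ell,\ell)$ over a ball $\mathcal B'$. Suppose that it meets $\Gamma_\flat$, and that in it $\Omega_+=\{x_n<h(x')\}$ with $h$ Lipschitz and $|h|<\ell$. Both $v$ and $\tilde v$ are analytic on the connected part $\{x_n<-|h(x')|\}$ of the cylinder, so they agree there. By continuity and $\gamma_n^2=1$,

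$$v(x',-h(x'))=\gamma_nv(x',h(x'))\qquad\text{for all }x'\in\mathcal B' .\tag{16}$$

### Step 3: Lipschitz graphs

Let $\Gamma$ be the graph of a compactly supported Lipschitz function $h$. Then (16) holds for all $x'$. Let $\tilde J$ be the current of $\tilde v$.

The continuous $W^{1,p}$ field $J-\tilde J$ vanishes on the boundary of the bounded open set $O=\{|x_n|<h(x')\}$. By (13) and its analogue for $\tilde v$,
$$0=\int_O\operatorname{div}(J-\tilde J)=2\kappa\int_O\big(|v|^2+|\tilde v|^2\big).$$
Since $v$ vanishes on no open set, $O$ is empty. The same argument applies to $\{|x_n|<-h(x')\}$. Thus $h=0$.

### Step 4: smooth shells

Let $\Gamma$ be $C^\infty$. By Step 1 this covers all remaining cases. Since $f=Sf$, the Schauder property shows that $v$ is smooth up to $\Gamma$ from each side. Let $p_\pm$ be smooth extensions of $v|_{\Omega_\pm}$.

We show that $\Gamma_\flat$ is closed. As $\Gamma$ is connected, this implies $\Gamma=\Pi_1$.

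Take a point in the closure of $\Gamma_\flat$ and make it the origin. Then $\nu(0)=e_n$, so (16) holds in a small cylinder, with $h$ smooth. Write $u\sim0$ if a smooth function $u$ vanishes to infinite order at the origin. This holds whenever $u$ vanishes on an open set whose closure contains the origin. In particular, $h\sim0$.

Suppose that $h$ does not vanish identically near $0$. Assume that $0$ lies in the closure of $\{h>0\}$. The case of $\{h<0\}$ is the same, with $p_-$ and $-\kappa$ in place of $p_+$ and $\kappa$.

Let $P=\frac12(1+\gamma_n)$. If $h(x')>0$, both points $(x',\pm h(x'))$ lie in $\overline{\Omega_+}$, and (16) gives $Pp_+(x',h(x'))=Pp_+(x',-h(x'))$. So the smooth function
$$x'\mapsto\int_{-1}^1P\,\partial_np_+(x',s\,h(x'))\,ds$$
vanishes on $\{h>0\}$. Since $h\sim0$, it follows that

$$P\,\partial_np_+(\cdot,0)\sim0.\tag{17}$$

On $\Gamma_\flat$ we have $p_+=Pp_+$. Also $P\gamma_jP=0$ for $j<n$. Applying $P$ to (12) therefore gives $P\partial_np_+=\kappa p_+$ on $\Gamma_\flat$. Hence $(P\partial_np_+-\kappa p_+)(\cdot,0)\sim0$, and (17) yields $p_+(\cdot,0)\sim0$.

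Because $p_+=p_-$ on $\Gamma$ and $h\sim0$, also $p_-(\cdot,0)\sim0$. The Taylor series of $p_\pm$ at the origin satisfy
$$\partial_np_\pm=\gamma_n\Big(\pm\kappa-\sum_{j<n}\gamma_j\partial_j\Big)p_\pm .$$
By induction on the number of normal derivatives, both series vanish. So $v$ vanishes to infinite order at the origin.

Finally, (12) and $Nv=v$ give $\partial_\nu p_+-\partial_\nu p_-=2\kappa v$ on $\Gamma$. Consequently
$$u=e^{\kappa\operatorname{dist}(\cdot,\Gamma)}v$$
has no jump in its normal derivative, and belongs to $W^{2,\infty}$ near the origin. Since $\Delta v=\kappa^2v$ off $\Gamma$, each component of $u$ satisfies $|\Delta u|\le C(|u|+|\nabla u|)$ there.

By Aronszajn's strong unique continuation theorem [H, Theorem 17.2.6], an $H^2_{\rm loc}$ solution of this inequality that vanishes to infinite order at a point vanishes near that point. So $v$ vanishes on an open set, which is impossible.

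Hence $h=0$ near the origin, and the origin belongs to $\Gamma_\flat$. This proves Proposition 11, and completes the proofs of Theorems 5, 1 and 3 and of Corollary 2. ∎

## References

[AQ] H. Ammari, J. Qiu, *On the Dirac Faber–Krahn conjecture*, arXiv:2610.08665.

[AMV] N. Arrizabalaga, A. Mas, L. Vega, *Shell interactions for Dirac operators*, J. Math. Pures Appl. 102 (2014).

[BEHT] J. Behrndt, P. Exner, M. Holzmann, M. Tušek, *On two-dimensional Dirac operators with δ-shell interactions supported on unbounded curves with straight ends*, arXiv:2312.00181.

[CMM] R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982).

[E] P. Exner, *Leaky quantum graphs: a review*, arXiv:0710.5903.

[EI] P. Exner, T. Ichinose, *Geometrically induced spectrum in curved leaky wires*, J. Phys. A 34 (2001).

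[EK] P. Exner, S. Kondej, *Bound states due to a strong δ interaction supported by a curved surface*, J. Phys. A 36 (2003).

[EKL] P. Exner, S. Kondej, V. Lotoreichik, *Asymptotics of the bound state induced by δ-interaction supported on a weakly deformed plane*, arXiv:1703.10854.

[FHL] D. Frymark, M. Holzmann, V. Lotoreichik, *Spectral analysis of the Dirac operator with a singular interaction on a broken line*, arXiv:2306.04976.

[FL] D. Frymark, V. Lotoreichik, *Self-adjointness of the 2D Dirac operator with singular interactions supported on star graphs*, Ann. Henri Poincaré 24 (2023).

[HLV] M. Holzmann, V. Lotoreichik, M. Vogel, *On the discrete spectrum of Dirac operators with Lorentz-scalar δ-shell interactions supported on unbounded curves*, arXiv:2608.30651.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[Mi] C. Miranda, *Partial Differential Equations of Elliptic Type*, 2nd ed., Springer, 1970.

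[Ve] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.

[V] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984).
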